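# All unitary free theories of torsion: completing the catalogue of symmetry-protected models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the ghost and tachyon problem for the general two-derivative Lagrangian of a pair-antisymmetric rank-three field on Minkowski space. All twenty couplings are allowed, including the eight that violate parity. Exactly thirty non-empty spectra occur, none with more than three particles. Unitarity is protected by gauge symmetry if and only if the theory is unitary and has no mass terms, and the spectrum then consists of at most two massless vectors. With parity conserved, there are exactly 42 propagating protected families. Of these, 22 are linear and match the computer survey of Barker, Marzo and Santoni in number and dimension. The other 20 obey non-linear constraints that the survey left aside. If poles at the cutoff are tolerated, gauge symmetry can also protect a massless scalar.

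## I. INTRODUCTION

***Symmetry and unitarity.* —** A high-rank tensor contains more spins than can propagate without ghosts. The unwanted modes can be tuned away, but a tuning that no symmetry enforces need not survive renormalisation. Barker, Marzo and Santoni [1,2] therefore ask which free theories owe their unitarity to gauge symmetry alone. We answer this question for the torsion-like field $K_{\alpha\beta\chi}=-K_{\alpha\chi\beta}$.

***General Lagrangian.* —** With $v_\chi=K^\alpha{}_{\alpha\chi}$, the theory is

$$
\begin{aligned}
\mathcal L={}&\mu_1K_{\alpha\beta\chi}K^{\alpha\beta\chi}+\mu_2K_{\alpha\beta\chi}K^{\beta\alpha\chi}-\mu_3v_\beta v^\beta-\kappa_1\partial_\beta v_\chi\partial^\chi v^\beta-\kappa_2\partial_\chi v_\beta\partial^\chi v^\beta\\
&+\kappa_3\partial_\beta K^{\alpha\beta\chi}\partial_\delta K_{\alpha\chi}{}^\delta+\kappa_4\partial_\alpha K^{\alpha\beta\chi}\partial_\delta K_{\beta\chi}{}^\delta+\kappa_6\partial_\beta K^{\alpha\beta\chi}\partial_\delta K_{\chi\alpha}{}^\delta\\
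&+\kappa_7\partial^\chi v^\beta\partial_\delta K_{\chi\beta}{}^\delta+\kappa_9\partial_\alpha K^{\alpha\beta\chi}\partial_\delta K^\delta{}_{\beta\chi}\\
&+\kappa_{15}\partial_\delta K_{\alpha\beta\chi}\partial^\delta K^{\alpha\beta\chi}+\kappa_{16}\partial_\delta K_{\beta\alpha\chi}\partial^\delta K^{\alpha\beta\chi}+\mathcal L_{\rm odd}.
\end{aligned}\tag{1}
$$

The twelve displayed couplings are those of [1], where they are written $\mu_i=\kappa^{(2)}_i\Lambda^2$ and $\kappa_i=\kappa_i^{(4)}$, with $\Lambda$ the cutoff. We have added $\mathcal L_{\rm odd}$, the general parity-odd quadratic Lagrangian with at most two derivatives.

***Previous work.* —** Sezgin and van Nieuwenhuizen [3] found the healthy massive spectra of Poincaré gauge theory, with up to three torsion particles. Parity violation was added in [4,5]. Lin, Hobson and Lasenby [6] surveyed the cases with extra gauge symmetry, some of which carry massless torsion. These theories include the metric, but only part of the kinetic terms in (1).

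For the full parity-even kinetic term, Mikura, Naso and Percacci [7] constructed models with one massive particle. Such branches have recently been sampled numerically [8].

The closest work is [1]. It lists 206 symmetric parity-even models and confirms 22 propagating unitary ones, all of which contain only vectors. Another 22 models could not be decided. Models defined by non-linear constraints, called *parametric*, were not treated, and neither was parity violation.

***In this letter.* —** Section II derives a necessary and sufficient condition for (1) to be unitary (Theorem 1). Section III uses it to find all spectra (Theorem 2) and all symmetry-protected theories (Theorem 3). Appendix A translates the conditions into the couplings of (1). All derivations are analytic. The signature is $(+,-,-,-)$ and $s=k^2$. We write $n_\pm(S)$ for the numbers of positive and negative eigenvalues of a symmetric matrix $S$.

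## II. THEORETICAL DEVELOPMENT

***Kinematics.* —** The field splits into the trace $v$, an axial vector $\tilde v$, and a tensor $t$ in $(\frac32,\frac12)\oplus(\frac12,\frac32)$. In the rest frame, $t$ contains the real doublets $(2^+,2^-)$ and $(1^-,1^+)$. The pair $(v,\tilde v)$ contains the doublets $(1^-,1^+)$ and $(0^+,0^-)$. We call the sources of these four doublets $\sigma,j,z,\zeta$.

Let $e_\pm=(1,\pm i)^T/\sqrt2$ and $\Gamma e_\pm=\pm e_\pm$. For real symmetric $S$ we have $e_\pm^\dagger Se_\pm=\frac12\operatorname{tr}S$.

The vectors $e_\pm$ label the chiral halves of $t$. In the first half we use the Clebsch–Gordan basis $|J,h\rangle$, and in the second $(-1)^J$ times its parity image. This is compatible with real doublets, because Hodge duality is real and acts as $\pm i$ on the halves.

The generator $X$ of boosts along the third axis is the difference of the two $SU(2)$ generators. On the spin-two and spin-one doublets of $t$, at helicity $h$, it is

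$$
X=\frac12\begin{pmatrix}h\Gamma&\sqrt{4-h^2}\\ \sqrt{4-h^2}&3h\Gamma\end{pmatrix}.\tag{2}
$$

For $|h|=2$ only the upper-left entry is present. On $(v,\tilde v)$, $X$ vanishes for $|h|=1$ and exchanges spin one with spin zero for $h=0$.

We use the momentum $k^0+k^3=1$, $k^0-k^3=s$, in arbitrary units. For a suitable orientation of the axis, a source $\mathsf J$ at this momentum has rest-frame components $s^{-X/2}\mathsf J$. The wave operator is

$$
\mathsf O(k)=s^{X/2}\,\mathsf O_{\rm rest}\,s^{X/2}.\tag{3}
$$

***Wave operator.* —** No term with one derivative exists, so $\mathsf O(k)$ is real and symmetric. We claim that its rest-frame blocks of spin two, one and zero are

$$
O_2=sA+M,\qquad O_1=sG-H,\qquad O_0=sE+N,\tag{4}
$$

$$
G=\begin{pmatrix}B&C\\C^T&D\end{pmatrix},\qquad H=\begin{pmatrix}M&0\\0&N\end{pmatrix}.
$$

Here $A,B,D,E,M,N$ are real symmetric $2\times2$ matrices and $C$ is a real $2\times2$ matrix. The only restrictions are

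$$
\operatorname{tr}M=0,\qquad \operatorname{tr}A+3\operatorname{tr}B=0.\tag{5}
$$

To see this, note first that a Lorentz-invariant mass matrix anticommutes with $X$ and cannot mix $t$ with the vectors. This gives the mass terms in (4) and $\operatorname{tr}M=0$.

Next, at $h=1$ the vector $(e_-,-\sqrt3e_-)/2$ has $X=-2$. Its diagonal element in (3) is $(\operatorname{tr}A+3\operatorname{tr}B)/8s$. This must vanish, since $\mathsf O(k)$ is polynomial.

That leaves five mass parameters and fifteen kinetic ones. The symmetric square of $K$ contains $(0,0)$ five times and $(1,1)$ ten times, while $k_\mu k_\nu\in(0,0)\oplus(1,1)$. So (1) also has $5+15$ independent terms, and every choice obeying (5) occurs.

Parity is conserved when all seven matrices are diagonal. We combine the even spins into

$$
O_e=O_2\oplus O_0=s(A\oplus E)+H.
$$

***Saturated propagator.* —** We use the standard test [1,6,9]. A source is *admissible* if it is polynomial in $s$ and obeys the gauge constraints, meaning that it lies in the range of $\mathsf O(k)$ for generic $s$. By the Smith normal form, one may equally use sources analytic near the point under study.

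For admissible sources, $\Pi=\mathsf J^\dagger\mathsf O^{-1}\mathsf J$ is independent of the choice of generalised inverse. The theory is *unitary* if every such $\Pi$ has only simple poles, at real $s\ge0$, with non-negative residues. The rank of a residue counts the states.

***Matrix pencils.* —** Each block in (4) is a real symmetric pencil, which in this paragraph we write as $P=sG-H$. A *zero* of $P$ is a point where its rank falls below the generic rank.

By Rellich's theorem [10], a real symmetric analytic matrix has analytic eigenvalues $\lambda_i(s)$ and analytic orthonormal eigenvectors $u_i(s)$ near any real $s_0$. Branches with $\lambda_i\equiv0$ are gauge directions. An admissible source has no component along them, and

$$
J^\dagger P^{-1}J=\sum_{\lambda_i\not\equiv0}|J_i|^2/\lambda_i .
$$

A branch $\lambda_i\sim c_i(s-s_0)^n$ with $n\geq1$ counts as one zero of order $n$. We call it positive or negative according to the sign of $c_i$. These are the partial multiplicities and sign characteristic of pencil theory [11].

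**Lemma.** (a) The number of simple positive zeros at $s>0$, plus the number of double positive zeros at $s=0$, is at most $n_+(H)$.

(b) Suppose that all zeros are simple, positive and at real $s\ge0$, and that $n_+(H)$ of them lie at $s>0$. Then $G\ge0$.

*Proof.* (a) Expand the identity $u_i^TPu_j=\lambda_i\delta_{ij}$. At a simple zero $s_i$, the vector $x_i=u_i(s_i)$ obeys $Hx_i=s_iGx_i$, and $x_i^TGx_j=c_i\delta_{ij}$. For zeros at different points, the orthogonality follows from the symmetry of $G$ and $H$.

For a double zero at the origin, write $u_a=y_a+sy'_a+\cdots$. Then
$$Hy_a=0,\qquad Gy_a=Hy'_a,\qquad y_a'^THy'_b=c_a\delta_{ab}.$$
If $s_i>0$, we also have $x_i^THy'_a=x_i^TGy_a=x_i^THy_a/s_i=0$. Thus $H$ has a positive diagonal Gram matrix on these $x_i$ and $y'_a$.

(b) The form $G$ is positive on the span of all the $x_i$. Passing to its $G$-orthogonal complement gives a congruence
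$$P\cong\operatorname{diag}(s-s_i)\oplus(sG'-H').$$
The second summand has constant rank, and hence constant inertia for real $s$. The first summand exhausts $n_+(H)$, so $H'\le0$. Therefore $sG'-H'\ge0$ for all real $s$, which forces $G'=0$. ∎

***Massive poles.* —** The boost in (3) is invertible for $s\ne0$. Away from the origin, unitarity therefore means that the blocks have only simple positive zeros at positive $s$. Each such zero is one massive particle.

At $s=0$ the boost is singular, and we treat each helicity in turn. Negative helicities are complex conjugates of positive ones. A rest-frame source component with $X=w$ is $s^{-w/2}$ times an analytic function.

***Helicity two.* —** After extracting a factor $s^{-1/2}$, the source $\sigma$ is analytic with $\sigma(0)\propto e_+$, and
$$\Pi_2=\sigma^\dagger O_2^{-1}\sigma/s.$$

If $M\ne0$, then $M^{-1}$ exists and is traceless, so there is no massless pole. Since $n_-(M)=1$, the Lemma allows $O_2$ at most one healthy massive zero. This requires $\det A=0$.

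If $M=0$ and $A$ is invertible, take $\sigma=e_++s\sigma'$. The coefficient of $1/s$ is $2\operatorname{Re}(\sigma'^\dagger A^{-1}e_+)$, which takes both signs.

If $M=0$ and $\det A=0$, the range of $A$ lies along a real vector. Then $\sigma(0)=0$ and there is no pole.

So unitarity requires $\det A=0$, and massless helicity two never propagates.

***Helicity zero.* —** After extracting $s^{-1/2}$, the sources $J=(j,z)$ and $I=(\sigma,\zeta)$ are analytic with $J(0)=I(0)$, and

$$
\Pi_0=\frac1s\left(J^\dagger O_1^{-1}J+I^\dagger O_e^{-1}I\right).\tag{6}
$$

Let $Z_1,Z_e\subset\ker H$ be the limits at $s=0$ of the gauge kernels of $O_1$ and $O_e$. The common value $J(0)=I(0)$ can be any vector orthogonal to $Z_1+Z_e$.

Suppose that the theory is unitary, and let $u_i$ belong to a zero of $O_1$ at the origin. The choice $I=0$, $J=su_i$ gives $\Pi_0=s/\lambda_i$. So the zero has order at most two, and is positive if double. The same holds for $O_e$.

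Now take any admissible pair and replace $J$ by $J+\xi su_i$, with $\xi\in\mathbb C$. This changes $\Pi_0$ by

$$
\big(2\operatorname{Re}(\bar\xi J_i)+s|\xi|^2\big)/\lambda_i .
$$

Suppose $J_i(0)\ne0$. For suitable $\xi$, a simple zero then gives a negative residue and a double zero gives a double pole. Hence $J(0)$ is orthogonal to all of $\ker H$, which means that $Z_1+Z_e=\ker H$.

Conversely, assume these conditions. Then $J(0)=Hy$ for some $y$, and we can write
$$J=-O_1y+sJ',\qquad I=O_ey+sI',$$
with $J'$ and $I'$ independent admissible sources of the two pencils. Since $O_1+O_e$ vanishes at $s=0$,

$$
\Pi_0=s\left(J'^\dagger O_1^{-1}J'+I'^\dagger O_e^{-1}I'\right)+\text{regular}.
$$

This is healthy, with one massless scalar for each double zero.

***Helicity one.* —** Write $\sigma_\pm=e_\pm^\dagger\sigma$ and $j_\pm=e_\pm^\dagger j$. Diagonalising (2) shows that regularity of the source means analyticity of

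$$
s(\sigma_++\sqrt3j_+),\quad \sqrt3\sigma_+-j_+,\quad \sqrt3\sigma_-+j_-,\quad \frac{\sigma_--\sqrt3j_-}{s},\quad z.\tag{7}
$$

There are three cases.

*(i) $M\ne0$.* The $tt$ block of (3) has determinant $\det O_2\det(sB-M)$, so it is invertible at $s=0$. Eliminating $t$ adds a regular term to $\Pi_1$ and shifts $z$ analytically. What remains is the Schur complement of $sB-M$ in $O_1$. Hence the zeros of $O_1$ at the origin must be simple and positive, and each gives one massless vector.

*(ii) $M=0$ and $A$ has rank one.* Now $\sigma$ is a multiple of a fixed real vector. By (7), $\sigma$ and $J=(j,z)$ are analytic, and $|\sigma(0)|^2=6|j_-(0)|^2$. Any admissible $J$ is allowed. With $e=(e_-,0)$,

$$
\Pi_1=J^\dagger O_1^{-1}J+\frac{6|e^\dagger J(0)|^2}{s\operatorname{tr}A}+\text{regular}.
$$

The zeros of $O_1$ at the origin must therefore be simple. The form $\langle x,y\rangle=x^\dagger Gy$ is then non-degenerate on $\ker H/Z_1$, with diagonal entries $c_i$. Moreover $e\in\ker H$, and (5) gives $\langle e,e\rangle=-\operatorname{tr}A/6$.

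Define $x$ in this quotient by $J_i(0)=c_ix_i$. The residue becomes

$$
\langle x,x\rangle-\frac{|\langle e,x\rangle|^2}{\langle e,e\rangle}.\tag{8}
$$

This is the form $G$ evaluated on the part of $x$ orthogonal to $e$. The spin-two block thus cancels exactly one zero, whose sign is opposite to that of $\operatorname{tr}A$. All the others must be positive.

*(iii) $M=A=0$.* Here $\sigma=0$, the source $j$ is analytic with $j(0)\propto e_+$, and $B$ is traceless. Put $w=sD-N$, and define

$$
W=\begin{cases}w-sC^TB^{-1}C,&B\ne0,\\ w|_{\ker C},&B=0.\end{cases}\tag{9}
$$

If $B\ne0$, it is invertible, and
$$\Pi_1=j^\dagger B^{-1}j/s+z'^\dagger W^{-1}z',\qquad z'=z-C^TB^{-1}j.$$
The first term is regular because $B^{-1}$ is traceless. If $B=C=0$, then $\Pi_1=z^\dagger W^{-1}z$.

If $B=0$ and $C$ has rank one, rotate the $t$ doublet and redefine the vectors so that $C=\operatorname{diag}(1,0)$. One component of $t$ drops out, leaving

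$$
\tilde O_1=\begin{pmatrix}0&s&0\\ s&w_{11}&w_{12}\\0&w_{12}&w_{22}\end{pmatrix},\qquad \det\tilde O_1=-s^2w_{22}.\tag{10}
$$

Since $j$ lies along a real vector, $j=(sj',0)$ with $j'$ analytic. Then

$$
\Pi_1=2\operatorname{Re}(\bar j'z_1)-w_{11}|j'|^2+|z_2-w_{12}j'|^2/w_{22},
$$

where the last term is absent if $w_{22}\equiv0$. The poles again come only from $W=w_{22}$.

If $B=0$ and $C$ is invertible, we may take $C=1$. Then $\Pi_1=2\operatorname{Re}(j^\dagger z)/s-j^\dagger wj/s^2$. For $j=e_+$ the residue is a non-constant affine function of $z(0)$, so there is a ghost.

***The criterion.* —** Collecting these conditions proves the following.

> **Theorem 1.** The theory (1) is unitary if and only if all of the following hold.
>
> **U1.** Away from $s=0$, all zeros of $O_1$ and $O_e$ are simple, positive and at $s>0$.
>
> **U2.** $\det A=0$.
>
> **U3.** $Z_1+Z_e=\ker H$. At $s=0$, the zeros of $O_1$ and $O_e$ have order at most two, and the double ones are positive.
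>
> **U4.** At $s=0$:
> - (i) If $M\ne0$, the zeros of $O_1$ are simple and positive.
> - (ii) If $M=0\neq A$, the zeros of $O_1$ are simple. Exactly one is negative if $\operatorname{tr}A>0$, and none if $\operatorname{tr}A<0$.
> - (iii) If $M=A=0$, then $B\ne0$ or $\det C=0$, and the zeros of $W$ are simple and positive.
>
> The number of massless scalars is the number of double zeros in U3. The number $\gamma$ of massless vectors is the number of zeros in U4, less one in case (ii).

## III. RESULTS AND DISCUSSION

***All spectra.* —** Denote massive particles by $2_m,1_m,0_m$ and massless ones by $1_\gamma,0_\gamma$. We count spectra without regard to parity labels or to the values of non-zero masses.

> **Theorem 2.** The non-empty spectra of unitary theories (1) are exactly the following thirty:
> - any one of the five particles;
> - any pair other than $\{2_m,2_m\}$ and $\{0_\gamma,0_\gamma\}$ (thirteen spectra);
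> - $2_m$ or $1_m$, together with any two of $1_m,1_\gamma,0_m$, repetition allowed (twelve spectra).
>
> Exactly eight require parity violation: $\{2_m,0_\gamma\}$, $\{2_m,1_\gamma,1_\gamma\}$, and the six triples without $2_m$.

*Proof of necessity.* Let $N$ have $p$ positive, $q$ negative and $r$ zero eigenvalues, so $p+q+r=2$. Let $n_J$ count massive particles of spin $J$, and let $\phi_J$ count double zeros of $O_J$. Clearly $\phi_2=0$. The Lemma gives

$$
n_2\le n_-(M),\qquad n_1+\phi_1\le p+n_+(M),\qquad n_0+\phi_0\le q.\tag{11}
$$

If $\phi_0\ne0$, then $q=r=\phi_0=1$ and $p=n_0=0$, and $O_0$ has no gauge direction.

Suppose $M\ne0$. Then U4 gives $\phi_1=0$ and $\gamma=r-\dim Z_1$. If $n_2=1$, then $\operatorname{tr}A>0$ and so $\operatorname{tr}B<0$. Part (b) of the Lemma then excludes $n_1=p+1$.

Thus $n_2+n_1\le p+1$ in all cases. There are at most three particles, and a triple contains $2_m$ or $1_m$. If a massless scalar is present, then $Z_e=0$. Condition U3 gives $\gamma=0$, so the scalar has at most one companion, which is massive.

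Suppose $M=0$, so that $n_2=0$. We show that $\gamma\le r$.

- In case (ii), $\dim Z_e\le1+r$ and $\dim\ker H=2+r$. So U3 gives $\dim Z_1\ge1$, and $\gamma=1+r-\dim Z_1\le r$.
- In case (iii) with $B\neq0$ or $C=0$, the bound follows from $W(0)=-N$.
- In the case (10), $\gamma=1$ makes the determinant vanish to third order. If $r=0$, the kernel of $\tilde O_1(0)$ is one-dimensional. This would be a single zero of order three, contrary to U3.

By (11) there are therefore at most two particles. Two massless scalars would need $\phi_1=p=2$. But $O_1$ has double zeros only in the case (10), where $r=0$ allows just one zero at the origin.

*Proof of existence.* Take $C=0$, so that $t$ decouples. For diagonal $D,E,N$, each of $v$ and $\tilde v$ can independently be given one of four options:

| $(D_i,E_i,N_i)$ | $(0,0,1)$ | $(1,0,1)$ | $(1,0,0)$ | $(0,1,-1)$ |
|---|---|---|---|---|
| particle | none | $1_m$ | $1_\gamma$ | $0_m$ |

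For $t$, take $M=\operatorname{diag}(-1,1)$ and $\ell=(1,1)^T/\sqrt2$. The determinant of $M+\xi\ell\ell^T$ is independent of $\xi$. Hence:

- $A=B=0$ gives no particle;
- $A=\operatorname{diag}(3,0)$, $B=-\ell\ell^T$ gives $2_m$;
- $A=-3\ell\ell^T$, $B=\operatorname{diag}(0,1)$ gives $1_m$.

These choices produce every listed spectrum without $0_\gamma$.

The two vectors can instead share one massless scalar. Take $D=0$ and $O_0=\left(\begin{smallmatrix}-1&s\\s&0\end{smallmatrix}\right)$, which has an eigenvalue $s^2+\cdots$. Adding the second choice for $t$ gives $\{2_m,0_\gamma\}$.

Finally, take $M=A=B=0$, $C=\operatorname{diag}(1,0)$ and $(D_1,E_1,N_1)=(0,0,1)$. This gives $0_\gamma$ from a positive double zero of $O_1$. All four options remain available for $\tilde v$, and parity is conserved.

*Proof of the parity statement.* Let all seven matrices be diagonal. The theory splits into two *chains*, $(2^+,1^-,0^+)$ and $(2^-,1^+,0^-)$. They are labelled $i=1,2$ and linked only by (5). Write $G_i=\left(\begin{smallmatrix}B_i&C_i\\C_i&D_i\end{smallmatrix}\right)$. The eight spectra are excluded as follows.

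- A diagonal $O_0$ has no double zero. This excludes $\{2_m,0_\gamma\}$.
- A triple without $2_m$ has $M\ne0$ and $n_1=p+1$, so $G\ge0$ by the Lemma. A diagonal $O_2$ without zeros has $A=0$. Then $\operatorname{tr}B=0$ forces $B=C=0$, which gives $n_1\le p$, a contradiction.
- The spectrum $\{2_m,1_\gamma,1_\gamma\}$ needs $N=0$, both $D_i>0$, and some $B_i<0$. The Schur complement $(B_i-C_i^2/D_i)s-M_i$ then violates U1.

It remains to construct the other spectra containing $2_m$. Keep $M=\operatorname{diag}(-1,1)$. A chain with $N_i=-M_i$ and $B_i=C_i=D_i$ has a constant non-zero spin-one determinant.

Use this for chain 1, with $B_1=-2$ and $E_1=0$. Take $C_2=A_2=0$ and $B_2\in\{0,1\}$, so that (5) gives $A_1>0$. The result is $2_m$, an optional $1_m$, and any option for $\tilde v$.

Alternatively, use it for chain 2, with $B_2=-1$ and $E_2=1$. Take $A=\operatorname{diag}(3,0)$ and $B_1=C_1=0$. The result is $2_m$, $0_m$, and any option for $v$. ∎

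***Protection by symmetry.* —** Let $V(\mathcal L)$ be the linear space of Lagrangians (1) that are invariant under every gauge transformation of $\mathcal L$. Equivalently, their blocks annihilate the gauge kernels of the blocks of $\mathcal L$.

We call $\mathcal L$ *protected* if it has a neighbourhood in $V(\mathcal L)$ consisting of unitary theories. This is our formalisation of the principle of [1,2]: once the symmetry is imposed, only inequalities may be needed.

> **Theorem 3.** A theory is protected if and only if it is unitary and $M=N=0$. For $M=N=0$, unitarity is equivalent to:
>
> **S1.** $\det A=0$.
>
> **S2.** $\ker G+(\ker A\oplus\ker E)=\mathbb R^4$.
>
> **S3.** Either $G\ge0$, or else $n_-(G)=1$, $\operatorname{tr}A\ge0$ and $(B,C)\ne0$.
>
> The spectrum consists of $\gamma\le2$ massless vectors, where
> $$\gamma=\operatorname{rank}G-\begin{cases}0,&(B,C)=0,\\1,&A\ne0,\\2,&A=0,\ (B,C)\ne0.\end{cases}$$
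> For parity-even $\mathcal L$, the result is unchanged if only parity-even perturbations are allowed.

*Proof.* Let $\mathcal L$ be protected. If $M\ne0$, the block $O_2$ has no gauge direction. Adding $\epsilon\operatorname{diag}(1,-1)$ to $A$ then respects both the symmetry and (5). It violates U2 for small $\epsilon\neq0$. So $M=0$.

Next consider a pencil $P=s\hat G-\hat H$ whose zeros obey U1 and U3 and whose gauge kernel is independent of $s$. The deformation

$$
P+\epsilon s\hat H=(1-\epsilon s)\,P\!\left(\frac{s}{1-\epsilon s}\right)\tag{12}
$$

has the same gauge kernel. We claim that if (12) obeys U1 for some $\epsilon<0$, then $\hat H\ge0$.

Remove the gauge kernel. At $s=1/\epsilon$, the pencil (12) equals $\hat G/\epsilon$, so absence of tachyons requires $\det\hat G\ne0$. The orders of the zeros of $P$ therefore sum to its size. The number of zeros at the origin is $\dim\ker\hat H$. Subtracting, $\operatorname{rank}\hat H$ equals the number of massive zeros plus the number of double zeros. By the Lemma this is at most $n_+(\hat H)$, which proves the claim.

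The gauge kernel of $O_0$ is constant. Indeed, $\det(sE+N)\equiv0$ makes $E$ and $N$ multiples of a single rank-one matrix. The claim therefore gives $N\le0$.

Now $H$ is semidefinite. If $O_1x=0$ at non-real $s$, then $x^\dagger Gx=x^\dagger Hx=0$, and hence $Hx=Gx=0$. So the gauge kernel of $O_1$ is constant too. For this block, (12) changes only $D$ and so respects (5). The claim gives $N\ge0$, and thus $N=0$. All the deformations used are parity-even if $\mathcal L$ is.

For $M=N=0$, all zeros are simple and lie at the origin. Conditions U2 and U3 become S1 and S2. The signs of the zeros of $O_1$ are those of the non-zero eigenvalues of $G$, which settles case (ii).

In case (iii) with $(B,C)=0$, we have $W=sD$. In its other allowed subcases, $G$ has one more eigenvalue of each sign than $W/s$. In the excluded subcase, $n_-(G)=2$. This turns U4 into S3 and gives the formula for $\gamma$. The bound $\gamma\le2$ was proved in Theorem 2.

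Conversely, let $M=N=0$ and assume S1–S3. The mass matrix of any member of $V(\mathcal L)$ annihilates both $\ker G$ and $\ker A\oplus\ker E$, so it vanishes by S2. Nearby members have the same kernels and inertias of $A$, $E$ and $G$. Conditions S1–S3 depend only on these data, so they persist. ∎

The observation of [1] that only vectors survive is thus a theorem. It holds for parametric and parity-violating models as well.

***The complete catalogue.* —** We now list the parity-even protected theories. Each chain has one of five types:

- $\mathrm O$: $G_i=0$.
- $\mathrm T$: only $B_i$ is non-zero in $G_i$.
- $\mathrm V$: only $D_i$ is non-zero in $G_i$.
- $\mathrm Q$: $B_iD_i=C_i^2\ne0$.
- $\mathrm F$: $G_i$ is invertible.

A star indicates $E_i\ne0$. A *family* is fixed by the two types, their stars, and the chain, if any, in which $A_i\ne0$.

Condition S2 forbids $A_i\ne0$ for types T and F. It forbids a star on V and F. For Q, it forbids a star together with $A_i\ne0$.

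If $A=0$, then (5) gives $B_1=-B_2$. Both chains are then among O, V, F, or both are among T, Q, F. If $A\ne0$, some $B_i$ must be non-zero. Keeping the cases with $\gamma\ge1$ gives Table I.

**Table I.** All propagating parity-even protected families. For $A\ne0$, the chain carrying $A$ is written first. The last column includes exchange of the two chains. Rows containing Q are parametric.

| $A$ | Types | Vectors | Free couplings | Families |
|---|---|---|---|---|
| $0$ | (V,O), (V,O\*) | 1 | 1, 2 | 4 |
| $0$ | (V,V) | 2 | 2 | 1 |
| $0$ | (V,F) | 1 | 3 | 2 |
| $0$ | (F,T), (F,T\*) | 1 | 3, 4 | 4 |
| $0$ | (F,F) | 2 | 5 | 1 |
| $\ne0$ | (V,T), (V,T\*) | 1 | 2, 3 | 4 |
| $\ne0$ | (O,F), (O\*,F) | 1 | 3, 4 | 4 |
| $\ne0$ | (V,F) | 2 | 4 | 2 |
| $0$ | (F,Q), (F,Q\*) | 1 | 4, 5 | 4 |
| $\ne0$ | (V,Q), (V,Q\*) | 1 | 3, 4 | 4 |
| $\ne0$ | (Q,V) | 1 | 3 | 2 |
| $\ne0$ | (Q,T), (Q,T\*) | 1 | 3, 4 | 4 |
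| $\ne0$ | (Q,Q), (Q,Q\*) | 1 | 4, 5 | 4 |
| $\ne0$ | (Q,F) | 2 | 5 | 2 |

The unitary region of each family is given by S3, and none is empty. For $A\ne0$, or for $(B,C)=0$, take $G\ge0$. In the remaining rows, take the first chain positive semidefinite and give the second exactly one negative eigenvalue. Hence:

> *There are exactly 42 propagating parity-even protected families: 22 linear and 20 parametric.*

***Comparison with the survey.* —** The numbers of linear families with one to five couplings are $2,5,8,6,1$. These are exactly the numbers of confirmed unitary models in the generations $\mathfrak K,\mathfrak J,\mathfrak I,\mathfrak H,\mathfrak G$ of [1].

We have compared the lists by these counts, not row by row. With that identification, none of the 22 undecided models of [1] adds a propagating protected family.

There is one discrepancy. The five-coupling model $\mathfrak G_{21}$ is described in [1] as carrying one vector, whereas (F,F) carries two. This can be seen directly at $C=0$, where $v$ and $\tilde v$ are two decoupled Maxwell fields.

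***Parametric models.* —** As an example of type (Q,F), set

$$
\kappa_1=-\theta^2-\tfrac73,\quad\kappa_2=\theta^2,\quad\kappa_3=3,\quad\kappa_6=4,\quad\kappa_7=2\theta,\quad\kappa_9=1,
$$

with all other couplings zero. Appendix A gives $A=\operatorname{diag}(-7,0)$, $E=0$ and

$$
G_1=\frac13\begin{pmatrix}2&\sqrt2(1+3\theta)\\ \sqrt2(1+3\theta)&(1+3\theta)^2\end{pmatrix},\qquad G_2=\frac13\begin{pmatrix}5&1\\1&2\end{pmatrix}.
$$

For every $\theta\ne-\frac13$, this is a protected theory of two massless vectors. Its family lies on the irreducible quadric
$$\kappa_7^2=4\kappa_2(\kappa_3+\kappa_4-2\kappa_9).$$

The non-linearity has a simple origin. In a chain of type Q, the gauge transformation mixes $t$ with a vector, and rescaling that vector changes the mixing ratio. Each parametric family is therefore swept out by linear models that differ only in field normalisation. At the quadratic level, these families are as well protected as the linear ones.

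***A scalar below the cutoff.* —** Our definition of protection rejects an unhealthy pole wherever it lies. Effective field theory normally disregards poles at the cutoff [2], and this distinction changes the answer. With $f_{\mu\nu}=2\partial_{[\mu}v_{\nu]}$, consider

$$
\mathcal L=c_1f^{\mu\nu}\partial^\alpha t_{\alpha\mu\nu}+c_2f_{\mu\nu}f^{\mu\nu}+c_3(\partial\cdot v)^2+c_4\Lambda^2v_\mu v^\mu .\tag{13}
$$

It is invariant under arbitrary shifts of $\tilde v$, and under every $\delta t$ with $\partial^\alpha\partial^\mu\delta t_{\alpha\mu\nu}=0$. The latter shifts the $2^\pm$ and $1^+$ parts of $t$.

These symmetries force $A=M=0$ and $B_{12}=B_{22}=0$, and then (5) gives $B=0$. Only the $11$ entries of $C,D,E,N$ remain. So (13) is the most general invariant Lagrangian of the form (1).

Take $c_1\ne0$ and $c_4>0$. The spin-one block has just one zero, which is a positive double zero at the origin, and U2–U4 hold. There is therefore exactly one healthy massless scalar, for all $c_2$ and $c_3$.

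The only other pole is an unhealthy one at $s=-c_4\Lambda^2/c_3$. It is absent for $c_3=0$, and lies at the cutoff for couplings of order one.

The mechanism is the first-order form of Kalb–Ramond duality [12], with the two-form built from $\partial^\alpha t_{\alpha\mu\nu}$. At non-zero momentum the equation for $t$ sets $v=\partial\varphi$. The $c_4$ term becomes the kinetic term of $\varphi$, and the $c_3$ term becomes the usual correction $(\Box\varphi)^2$. Using the other chain gives a pseudoscalar.

***Further work.* —** These results concern free fields on flat space, without mixing with the metric. We have not shown that any of the gauge symmetries admits a non-linear completion. That question now includes the twenty parametric families of Table I and the scalar model (13).

## REFERENCES

[1] W. Barker, C. Marzo and A. Santoni, *Infrared foundations for quantum geometry II: Catalogue of all torsion-like theories including new ghost-tachyon-free cases*, arXiv:2507.05349.

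[2] W. Barker, C. Marzo and A. Santoni, *Can metric-affine gravity be saved?*, arXiv:2505.23894.

[3] E. Sezgin and P. van Nieuwenhuizen, Phys. Rev. D **21**, 3269 (1980).

[4] G. K. Karananas, *The particle spectrum of parity-violating Poincaré gravitational theory*, arXiv:1411.5613.

[5] M. Blagojević and B. Cvetković, *General Poincaré gauge theory: Hamiltonian structure and particle spectrum*, arXiv:1804.05556.

[6] Y.-C. Lin, M. P. Hobson and A. N. Lasenby, Phys. Rev. D **99**, 064001 (2019); Phys. Rev. D **101**, 064038 (2020).

[7] Y. Mikura, V. Naso and R. Percacci, *Some simple theories of gravity with propagating torsion*, arXiv:2312.10249.

[8] W. Barker, W. Handley, M. Hobson, A. Lasenby, C. Marzo, A. Santoni and L. Torcellini, *Numerical polology: towards next-generation model-building for cosmology*, arXiv:2606.30785.

[9] C. Marzo, *Kummitus: a light-weight toolbox for counting DOF in perturbative QFT*, arXiv:2603.22451.

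[10] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. II, §6.

[11] P. Lancaster and L. Rodman, SIAM Review **47**, 407 (2005).

[12] M. Kalb and P. Ramond, Phys. Rev. D **9**, 2273 (1974).

## APPENDIX A: DICTIONARY

Put $\lambda=2\kappa_{15}+\kappa_{16}$ and $\rho=\kappa_3+\kappa_4-2\kappa_9$. In the rest frame, write $u_i=K_{00i}$, $P_{ij}=K_{i0j}$, $Q_{ij}=K_{0ij}$ and $R_{ijk}=K_{ijk}$. The parity-even part of (1) is

$$
\begin{aligned}
&(\mu_1+s\kappa_{15})(-2u^2+2P_{ij}P_{ij}+Q_{ij}Q_{ij}-R_{ijk}R_{ijk})\\
&+(\mu_2+s\kappa_{16})(-u^2+P_{ij}P_{ji}+2P_{ij}Q_{ij}-R_{ijk}R_{jik})\\
&-(\mu_3+s\kappa_2)(v_0^2-v_iv_i)+s(\rho u^2+\kappa_7u_iv_i-\kappa_1v_0^2)\\
&+s(\kappa_9Q_{ij}Q_{ij}-\kappa_3P_{ij}P_{ij}-\kappa_4P_{ij}Q_{ij}-\kappa_6P_{ij}P_{ji}).
\end{aligned}
$$

Let $\tau$ and $\omega$ denote the parts belonging to $t$ and to the vectors. The sectors are as follows.

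- $2^\pm$: the spin-two parts of $P$ and $R$, with norms $P_{ij}P_{ij}$ and $\frac12R_{ijk}R_{ijk}$.
- $1^-$: $u=(\sqrt2\tau+\omega)/\sqrt3$ and $R_{ijk}=\delta_{i[j}(\sqrt2\tau-2\omega)_{k]}/\sqrt3$, so that $v_i=\sqrt3\,\omega_i$.
- $1^+$: $P_{ij}=\epsilon_{ijk}(\tau-\omega)_k/\sqrt6$ and $Q_{ij}=\epsilon_{ijk}(2\tau+\omega)_k/\sqrt6$.
- $0^+$: $P_{ij}=\delta_{ij}\,\omega/\sqrt3$, so that $v_0=\sqrt3\,\omega$.
- $0^-$: $R_{ijk}=\epsilon_{ijk}\,\omega/\sqrt6$.

These normalisations put the mass terms in the form (4)–(5). They therefore agree with the basis of Section II up to signs and overall rescalings of $t$, $v$ and $\tilde v$, which do not affect the criteria. Substitution gives Table II.

**Table II.** Diagonal entries of the matrices in (4).

| | Chain 1: $(2^+,1^-,0^+)$ | Chain 2: $(2^-,1^+,0^-)$ |
|---|---|---|
| $A_i$ | $\lambda-\kappa_3-\kappa_6$ | $-\lambda$ |
| $B_i$ | $-\lambda+\frac23\rho$ | $\lambda+\frac13(\kappa_6-\kappa_3-2\kappa_4+4\kappa_9)$ |
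| $C_i$ | $\frac{\sqrt2}{6}(2\rho+3\kappa_7)$ | $\frac16(2\kappa_3+\kappa_4-2\kappa_6+4\kappa_9)$ |
| $D_i$ | $-\lambda+3\kappa_2+\kappa_7+\frac13\rho$ | $\kappa_{15}-\kappa_{16}+\frac13(\kappa_6-\kappa_3+\kappa_4+\kappa_9)$ |
| $E_i$ | $\lambda-3\kappa_1-3\kappa_2-\kappa_3-\kappa_6$ | $\kappa_{16}-\kappa_{15}$ |
| $M_i$ | $2\mu_1+\mu_2$ | $-2\mu_1-\mu_2$ |
| $N_i$ | $2\mu_1+\mu_2-3\mu_3$ | $\mu_2-\mu_1$ |

The entries give $\operatorname{tr}A=-(\kappa_3+\kappa_6)=-3\operatorname{tr}B$, which confirms (5) independently. The spin-zero squared masses $-N_i/E_i$ agree with those reported in [1].
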